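\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\renewcommand{\baselinestretch}{1.15}
\swapnumbers
\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{pro}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\newtheorem{rem}[teo]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\As}{\mathsf{A}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\res}{{\upharpoonright}}
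\DeclareMathOperator{\Car}{CAR}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Gau}{Gau}
\DeclareMathOperator{\U}{U}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\OO}{O}

\title{\bf Invariant Subalgebras of the CARs.\\
A Galois correspondence for local gauge groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
For matter fields in a vector bundle $E$, Grundling and Neeb showed that the
local subalgebras of $\Car(L^2(E))$ are fixed point algebras of groups of local
phase transformations, and that only scalars are fixed by all of these.
We determine all subalgebras which a local gauge group maps into themselves,
for any compact structure group whose identity component fixes no nonzero
vector. In the representation of any gauge invariant factor state with
separating cyclic vector, each invariant von Neumann subalgebra is the fixed
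point algebra of a unique compact group of Bogoliubov transformations, acting
on the algebra of a unique one--particle subspace. For every other invariant
factor state this is false. The same description holds for invariant
$C^*$-subalgebras which are closed in the trace norm, and this condition cannot
be dropped. We also prove a sharp norm estimate for localization, and find
exactly those structure groups for which all gauge invariant observables are
trivial.
\end{abstract}

\section{Introduction}

Let $E$ be a hermitian vector bundle over a manifold $M$, and let $L^2(E)$ be
the space of square integrable matter fields. The fields carried by a Borel set
$W\subseteq M$ form a subspace $L^2(E\res W)$ which is stable under local gauge
transformations. For a line bundle there are no other closed stable subspaces,
so classically the gauge group detects the regions of $M$ and nothing else.

The quantum counterpart of $L^2(E\res W)$ is the subalgebra
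$\cA(W):=\Car(L^2(E\res W))$ of $\Car(L^2(E))$. Grundling and Neeb proved that
$\Car(\cH)^{\U(\cN)}=\C\1$ for a non-atomic commutative von Neumann algebra
$\cN\subseteq B(\cH)$. They deduced that $\cA(W)$ is the fixed point algebra of
$\U(L^\infty(W^c))$, and that the gauge group $\Gau E$ fixes only scalars if the
structure group $G$ contains $\T\1$ (cf.~\cite[Thms.~2.4, 3.1, 4.1]{GN}).
These theorems identify particular subalgebras which are stable under the gauge
group. Here we ask for all of them.

Besides the local algebras there are evident examples. Take a gauge invariant
closed real subspace $K\subseteq L^2(E)$, the algebra $\Cl(K)$ generated by the
$a(f)+a(f)^*$ with $f\in K$, and its fixed point algebra $\Cl(K)^C$ under a
compact group $C\subseteq\OO(K)$ which commutes with the gauge group.
Let $G_0$ be the identity component of $G$. Suppose that it fixes no nonzero
vector, and consider the gauge transformations with values in $G_0$.
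We will show the following.
\begin{itemize}
\item In the GNS representation of an invariant factor state whose cyclic vector
is separating, \emph{every} invariant von Neumann subalgebra is the weak closure
of $\Cl(K)^C$ for exactly one pair $(K,C)$ with $C$ preserving the state
on $\Cl(K)$. If the vector is not separating, there are always further invariant
subalgebras (Theorem~\ref{thm:gauge}).
\item The closure in the trace norm of any invariant unital $C^*$-subalgebra is
of the form $\Cl(K)^C$. In particular this is the form of the fixed point algebra
of \emph{any} group of automorphisms which is normalized by the gauge group
(Corollary~\ref{cor:Cstar}). Without the closure the statement is false
(Remark~\ref{rem:sharp}).
\item For $G=\U_d$, or $G=\SU_d$ with $d\geq3$, these subalgebras are given
explicitly by a family of disjoint regions and a selection rule for their
charges (Corollary~\ref{cor:explicit}).
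\item Localization is stable: an element which is moved by at most $\varepsilon$
by the gauge transformations supported in $W^c$ is within $\varepsilon$ of its
restriction to $W$. Moreover, our condition on $G_0$ is necessary and sufficient
for $\Car(L^2(E))^{\Gau E}=\C\1$ (Theorem~\ref{thm:local}).
\end{itemize}

The classification is first proved for any group of orthogonal operators whose
weak closure is convex and contains $0$ (Theorem~\ref{thm:main}). This includes
$\U(\cN)$ for every von Neumann algebra $\cN$ without minimal projections.
The closest results known to us are the description of the factors of certain
Gaussian systems by Lema\'nczyk, Parreau and Thouvenot \cite{LPT}, and of the
covariant subsystems of field nets by Carpi and Conti \cite{CC}. We compare with
these in Remark~\ref{rem:earlier}. The compact group will be produced by
Schrijver's form of Tannaka duality \cite{Sch}.

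\section{Fixed Points of Groups of Bogoliubov Automorphisms}

This section and the next concern abstract Hilbert spaces, which need not be
separable. Since real subspaces occur in the classification, we use the real
form of the CARs. All subalgebras are assumed to contain $\1$.

\begin{defi}
Let $H$ be a real Hilbert space and $V=H_\C$. We write $(\cdot,\cdot)$ for the
bilinear extension of the inner product, $\la f,g\ra:=(\bar f,g)$, and $T^t$ for
the transpose of an operator w.r.t.\ $(\cdot,\cdot)$. The \emph{Clifford algebra}
$\Cl(H)$ is the universal unital $C^*$-algebra generated by a linear map
$\gamma$ on $V$ with
\[
\gamma(f)^*=\gamma(\bar f),\qquad \{\gamma(f),\gamma(g)\}=2(f,g)\1 .
\]
An isometry $j$ of real Hilbert spaces induces an injective $*$-homomorphism
$\alpha_j$ with $\alpha_j(\gamma(f))=\gamma(jf)$. The \emph{polynomials}, i.e.\
the elements of the algebras $\Cl(F)$ with $F\subseteq H$ finite dimensional,
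are dense. If $\dim H=\infty$, then $\Cl(H)$ is simple and has a unique tracial
state $\tau$ (cf.~\cite{PR}). If $H$ is a complex Hilbert space $\cH$ regarded as
a real one, then $\Cl(H)=\Car(\cH)$, with $\gamma(f)=a(f)+a(f)^*$ for $f\in H$.
\end{defi}

If $H=H_0\oplus H_1$ and $\varphi$ is an even state of $\Cl(H_1)$, there is a
conditional expectation
\[
E_\varphi:\Cl(H)\to\Cl(H_0),\qquad E_\varphi(xy)=\varphi(y)x
\quad\text{for}\quad x\in\Cl(H_0),\ y\in\Cl(H_1).
\]
Indeed, let $\Theta$ implement the grading in the GNS representation of
$\varphi$, with $\Theta\Omega_\varphi=\Omega_\varphi$. Represent
$\gamma(f_0+f_1)$ by $\gamma(f_0)\otimes\Theta+\1\otimes\pi_\varphi(\gamma(f_1))$
and compress the second factor to $\C\Omega_\varphi$. For the Fock state
$\varphi$ one obtains the restriction maps of \cite[Thm.~5.1]{GN}.

For a subgroup $\cG\subseteq\OO(H)$, let $S(\cG)$ be its closure in the weak
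operator topology. It is weakly compact, and stable under products and adjoints.
From now on $H_0$ is the closed span of the finite dimensional $\cG$-invariant
subspaces, and $H_1:=H_0^\perp$. We need a well--known case of the
Jacobs--de Leeuw--Glicksberg decomposition (cf.~\cite{dLG}).

\begin{lem}\label{lem:JdLG}
The projection onto $H_0$ is the least orthogonal projection in $S(\cG)$.
\end{lem}
\begin{proof}
The powers of a positive contraction converge strongly to the projection onto
its fixed vectors. Applying this to $efe$, we see that the projections in
$S:=S(\cG)$ are stable under $e\wedge f$, so they decrease to a least projection
$e\in S$. It commutes with $\cG$, hence with $S$. For $s\in S$ the limit of
$(s^*s)^n$ dominates $e$, so $s$ is isometric on $eH$, and so is $s^*$. Thus
$S\res eH$ is a weakly compact, hence strongly compact, subgroup of $\OO(eH)$.
By the Peter--Weyl theorem $eH\subseteq H_0$. Conversely, all elements of $S$
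are isometric on a finite dimensional invariant subspace, so $H_0\subseteq eH$.
\end{proof}

\begin{teo}\label{thm:fix}
For every subgroup $\cG\subseteq\OO(H)$, every even state $\varphi$ of
$\Cl(H_1)$ and every $x\in\Cl(H)$,
\begin{equation}\label{eq:est}
\|x-E_\varphi(x)\|\leq\sup_{g\in\cG}\|\alpha_g(x)-x\| .
\end{equation}
Hence $\Cl(H)^\cG=\Cl(H_0)^\cG$. If $\cG\subseteq\U(\cH)$, then
$\Car(\cH)^\cG=\C\1$ if and only if $H_0=0$.
\end{teo}
\begin{proof}
Both sides of \eqref{eq:est} are continuous in $x$, so let
$x\in\Cl(F_0\oplus F_1)$ with $F_k\subseteq H_k$ finite dimensional. Choose a
net $g_i\in\cG$ converging weakly to the projection onto $H_0$. Then $g_if\to f$
in norm for $f\in F_0$. Let $F_1'$ be a second copy of $F_1$, let
$x'\in\Cl(F_0\oplus F_1')$ be the corresponding copy of $x$, and define
\[
j_i:F_0\oplus F_1\oplus F_1'\to H,\qquad j_i(f_0,f_1,h'):=f_0+f_1+g_ih .
\]
Since $j_i^*j_i\to\1$, the isometries $v_i:=j_i(j_i^*j_i)^{-1/2}$ are eventually
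defined and $\|v_i-j_i\|\to0$. As $x$ is a polynomial,
$\alpha_{v_i}(x-x')-(x-\alpha_{g_i}(x))\to0$ in norm, so
$\|x-x'\|=\lim_i\|x-\alpha_{g_i}(x)\|$. The copy of $\varphi\res\Cl(F_1)$ on
$\Cl(F_1')$ defines a conditional expectation onto $\Cl(F_0\oplus F_1)$, which
takes $x-x'$ to $x-E_\varphi(x)$. This proves \eqref{eq:est}, and hence
$\Cl(H)^\cG\subseteq\Cl(H_0)$. If $\cG\subseteq\U(\cH)$ and $H_0\neq0$, there is
a nonzero finite dimensional complex invariant subspace, and its number operator
is a nonscalar fixed point.
\end{proof}

\begin{rem}\label{rem:const}
The constant $1$ in \eqref{eq:est} is optimal. Let $\cG\subseteq\U(\cH)$, let
$\varphi$ be the Fock state and let $x=a(f)^*a(f)$ for a unit vector $f\in H_1$.
The left hand side is $1$, and the right hand side is at most $1$ since $x$ is a
projection. The link between weak mixing ($H_0=0$) and the ergodic properties of
Bogoliubov actions is familiar (cf.~\cite{KL}), and the point of
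Theorem~\ref{thm:fix} is the norm estimate. The case of a maximal commutative
$\cN$ in \cite[Thm.~2.4]{GN} is traced there to Wolfe \cite{Wo}.
\end{rem}

\section{Invariant Subalgebras and Compact Groups}

\begin{defi}
We call $\cG\subseteq\OO(H)$ a \emph{Lyapunov group} if $S(\cG)$ is convex and
contains $0$.
\end{defi}

The name refers to Lyapunov's convexity theorem for non-atomic vector measures.
Applied to finitely many normal functionals at a time, it shows that in a
non-atomic commutative von Neumann algebra each $t\1$, $0\leq t\leq1$, is a weak
limit of projections $p_i$. It follows that $\U(\cN)$ is a Lyapunov group for
every von Neumann algebra $\cN\subseteq B(\cH)$ without minimal projections
(cf.~\cite{Dy}). In fact, given $u,v\in\U(\cN)$, take the $p_i$ in a maximal
commutative subalgebra of $\cN$ containing $u^*v$, which is non-atomic. Then the
unitaries $u(p_i+(\1-p_i)u^*v)$ converge weakly to $tu+(1-t)v$.

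The \emph{covariance} $Q\in B(V)$ of a state $\omega$ of $\Cl(H)$ is given by
$\omega(\gamma(f)\gamma(g))=(f,Qg)$. It satisfies
\begin{equation}\label{eq:Q}
Q\geq0,\qquad Q+Q^t=2\cdot\1 .
\end{equation}
The state is \emph{quasi--free} if it is even and its higher moments are given by
Wick's signed sum over pairings (cf.~\cite{Ar}). It is then $\cG$-invariant if
and only if $Q$ commutes with $\cG$. The trace is the quasi--free state with
$Q=\1$. For a $\cG$-invariant state $\omega$ we write $(\pi,\Omega)$ for its GNS
representation and cyclic vector, and extend the action $\alpha$ of $\cG$ to
$\cR:=\pi(\Cl(H))''$.

\begin{defi}
An \emph{admissible pair} $(K,C)$ for $(\cG,\omega)$ consists of a closed
$\cG$-invariant subspace $K\subseteq H$ and a strongly compact group
$C\subseteq\OO(K)$ which commutes with $\cG\res K$ and preserves
$\omega\res\Cl(K)$. We put $\cM(K,C):=\pi\big(\Cl(K)^C\big)''$.
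\end{defi}

Our aim in this section is the following result.

\medskip\noindent{\bf Theorem.} {\it Let $\cG$ be a Lyapunov group and $\omega$
an invariant quasi--free state with invertible covariance. Then every invariant
von Neumann subalgebra of $\cR$ equals $\cM(K,C)$ for a unique admissible pair.}
\medskip

We will attach to an invariant subalgebra a system of tensors which is stable
under contractions, and recognize this system as the invariants of a compact
group. We begin with the second step. For $T\in B(V^{\otimes k})$ and
$0\leq k\leq\min(n,m)$, define the contraction
$\circ_T:V^{\otimes n}\times V^{\otimes m}\to V^{\otimes(n+m-2k)}$ by
\[
(\xi'\otimes\xi'')\circ_T(\eta'\otimes\eta''):=(\xi'',T\eta')\,\xi'\otimes\eta'',
\qquad \xi'',\eta'\in V^{\otimes k}.
\]
This is a product of $T$ with two Hilbert--Schmidt operators, so
$\|\xi\circ_T\eta\|\leq\|T\|\|\xi\|\|\eta\|$. For $k=0$ and $T=1$ it is the
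tensor product. If a bounded net $T_i$ converges weakly to $T$, then
$\xi\circ_{T_i}\eta\to\xi\circ_T\eta$ \emph{in norm}, as one sees on elementary
tensors.

The next proposition extends Schrijver's theorem \cite{Sch} to infinite
dimensions and to twisted contractions. Its second step is his argument.

\begin{pro}\label{pro:tannaka}
Let $Q$ be invertible and satisfy \eqref{eq:Q}. Let $I_n\subseteq V^{\otimes n}$,
$n\geq0$, be closed subspaces with $I_0=\C$, which are stable under conjugation
and permutations of the factors, and satisfy
$I_n\circ_{Q^{\otimes k}}I_m\subseteq I_{n+m-2k}$ for $0\leq k\leq\min(n,m)$.
Then there is a unique pair of a closed subspace $K\subseteq H$ and a strongly
compact group $C\subseteq\OO(K)$ such that
\[
I_n=(K_\C^{\otimes n})^C\quad\text{for all } n .
\]
The group $C$ commutes with the compression of $Q$ to $K_\C$. If $g\in\OO(H)$
satisfies $(g\otimes\1\otimes\cdots\otimes\1)I_n=I_n$ for all $n\geq1$, then
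$gK=K$ and $g\res K$ commutes with $C$.
\end{pro}
\begin{proof}
\emph{Step 1.} A tensor $\xi\in V^{\otimes n}$, $n\geq1$, defines a
Hilbert--Schmidt operator $X_\xi:V^{\otimes(n-1)}\to V$ by
$X_{f\otimes\zeta}\,\eta=(\zeta,\eta)f$. For $n=2$ we identify $\xi$ with
$X_\xi$. The closed span of the ranges of all $X_\xi$, $\xi\in I_n$, $n\geq 1$,
is stable under conjugation, so it is of the form $K_\C$. By permutation
invariance $I_n\subseteq K_\C^{\otimes n}$, and any $g$ as in the statement
satisfies $gK=K$. The compression of $Q$ to $K_\C$ is invertible, satisfies
\eqref{eq:Q} and gives the same contractions of the $I_n$. For the construction
of $C$ we may therefore assume $K=H$.

Let $T\in I_2$ and $\xi\in I_n$. Then $(TQ\otimes\1)\xi=T\circ_Q\xi\in I_n$.
Contracting the same two factors in the opposite order, and permuting, we get
$(TQ^t\otimes\1)\xi\in I_n$. By \eqref{eq:Q},
\begin{equation}\label{eq:leg}
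(T\otimes\1)I_n\subseteq I_n\quad\text{for}\quad T\in I_2 .
\end{equation}
So $I_2$ is a $*$-algebra of Hilbert--Schmidt operators, closed in the
Hilbert--Schmidt norm and stable under conjugation. For $\xi\in I_n$ it contains
$X_\xi Q^{\otimes(n-1)}X_\xi^*$, which is a contraction of $\xi$ with a
permutation of $\bar\xi$. This positive operator has the same closed range as
$X_\xi$.

Let $\cP$ be the set of finite rank projections $p=\bar p\in I_2$. For positive
$T\in I_2$ and $\varepsilon>0$, the spectral projection of $T+\bar T$ for
$[\varepsilon,\infty)$ lies in $\cP$. Hence $\cP$ is directed and increases to
$\1$. Letting $p\to\1$ in $(pQ\otimes\1)\xi\in I_n$, we see that $I_n$ is stable
under $Q$ acting in any one factor. It is then also stable under $Q^{-1}$, which
is a norm limit of polynomials in $Q$. Thus the $I_n$ are stable under the
untwisted contractions $\circ_{\1}$ over any number of factors.

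\emph{Step 2.} Fix $p\in\cP$ and put $U:=pV$, $O:=\OO(pH)$ and
$I_n^p:=I_n\cap U^{\otimes n}$. By \eqref{eq:leg}, $I_n^p=p^{\otimes n}I_n$.
Let $C_p\subseteq O$ be the subgroup fixing all the $I^p_n$ pointwise. We claim
that $I_m^p=(U^{\otimes m})^{C_p}$.

By the first fundamental theorem of invariant theory, the $O$-invariant tensors
are spanned by the permutations of tensor powers of $p\in U\otimes U$, so they
lie in the spaces $I_n^p$. The functions $o\mapsto\la y,oz\ra$, with
$y\in U^{\otimes n}$, $z\in I_n^p$, $n\geq0$, span a unital self--conjugate
algebra which separates the points of $O/C_p$. By Stone--Weierstrass it is dense
in the continuous functions on $O/C_p$. Let $v\in U^{\otimes m}$ be
$C_p$-invariant and orthogonal to $I_m^p$. For $y'\in U^{\otimes m}$ we have
\[
\int_O\la ov,y'\ra\la y,oz\ra\,do=\la v,\theta\circ_{\1}z\ra,
\qquad\text{where}\quad\theta:=\int_Oo^{-1}y'\otimes o^{-1}\bar y\,do
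\]
and all $n$ factors of $z$ are contracted. As $\theta$ is $O$-invariant,
$\theta\circ_\1z\in I_m^p$, so the integral vanishes. By density the function
$o\mapsto\la y',ov\ra$ is zero. Thus $v=0$, which proves the claim.

\emph{Step 3.} A closed subgroup $C'\subseteq O$ is the stabilizer of its
invariant tensors, because polynomial functions averaged over $C'$ separate the
points of $O/C'$. If $p\leq p'$ in $\cP$, then $C_{p'}$ fixes the tensor $p$,
i.e.\ commutes with $p$. The invariants of $C_{p'}\res pH$ are the $I_n^p$, so
$C_{p'}\res pH=C_p$. The projective limit $C$ of the $C_p$ is therefore a
strongly compact subgroup of $\OO(K)$ with $C\res pH=C_p$. A tensor $\xi$ is
$C$-invariant if and only if $p^{\otimes n}\xi\in I_n^p$ for all $p$, i.e.\ if
and only if $\xi\in I_n$.

Let $(K',C')$ be a second pair with the same invariants. The projections onto the
finite dimensional $C'$-invariant subspaces of $K'$ are exactly the elements of
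$\cP$, so $K'=K$ by the Peter--Weyl theorem. Moreover $C'\res pH=C_p$ for all
$p$, so $C'$ is dense in $C$, and $C'=C$ by compactness.

Finally, if a bounded operator $T$ on $K_\C$ satisfies
$(T\otimes\1)I_2\subseteq I_2$, then $Tp\in I_2$ commutes with $C$ for all
$p\in\cP$, and hence so does $T$. This applies to the compression of $Q$ and
to~$g$.
\end{proof}

Now let $\cG$ and $\omega$ be as in the theorem. We recall the usual Fock space
model of $\pi$. Let $\As$ denote the antisymmetrizing projection on each
$V^{\otimes n}$, put $\Lambda^n:=\As V^{\otimes n}$, and let
$\cF:=\bigoplus_n\Lambda^n$ with
\[
\|\xi\|_\cF^2:=n!\,\la\xi,Q^{\otimes n}\xi\ra\quad\text{for}\quad\xi\in\Lambda^n .
\]
On each $\Lambda^n$ this norm is equivalent to the tensor norm. Then
$\Omega=1\in\Lambda^0$ and
\[
\pi(\gamma(f))\xi=\As(f\otimes\xi)+n\,f\circ_Q\xi .
\]
The operators $\rho(f)\xi:=\As(\xi\otimes f)+n\,\xi\circ_Qf$ commute with $\pi$
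and generate a dense subspace from $\Omega$. They are bounded: up to the parity
operator, $\rho(f)$ is the sum of a creation operator and the annihilation
operator of the functional $h\mapsto-(h,Qf)$, which is continuous for
$\|\cdot\|_\cF$. Hence $\Omega$ is separating for $\cR$. By compactness, on
bounded subsets of $\cR$ weak convergence of $x_i$ is equivalent to weak
convergence of $x_i\Omega$.

The map $x\mapsto\pi(x)\Omega$ takes the polynomials bijectively to the algebraic
exterior algebra of $V$. Its inverse $w$ is Wick ordering. For algebraic
$\xi\in\Lambda^n$ and $\eta\in\Lambda^m$, Wick's theorem says that
$w(\xi)^*=w(\xi^\dagger)$, where $\xi^\dagger:=(-1)^{n(n-1)/2}\bar\xi$, and that
\begin{equation}\label{eq:wick}
\pi(w(\xi))\eta=\xi\star\eta:=\sum_{k=0}^{\min(n,m)}(-1)^{k(k-1)/2}\,k!
\binom nk\binom mk\,\As(\xi\circ_{Q^{\otimes k}}\eta).
\end{equation}
We use the same formula to define $\star$ on all of $\Lambda^n\times\Lambda^m$.
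Since
\[
k!\binom nk\binom mk\sqrt{\frac{(n+m-2k)!}{n!\,m!}}
=\left[\binom nk\binom mk\binom{n+m-2k}{n-k}\right]^{1/2}\leq2^{n+m},
\]
there is a constant $\kappa\geq1$, depending only on $Q$, such that
\begin{equation}\label{eq:bound}
\|\xi\star\eta\|_\cF\leq\kappa^{n+m}\|\xi\|_\cF\|\eta\|_\cF .
\end{equation}

For $s\in S(\cG)$ put $F(s):=\bigoplus_ns^{\otimes n}$. If $g\in\cG$, then $F(g)$
is a unitary on $\cF$ implementing $\alpha_g$, and if $g_i\to s$ weakly, then
$F(g_i)\to F(s)$ weakly. So for $x\in\cR$ the net $\alpha_{g_i}(x)$ converges
weakly to an element $\Gamma_s(x)\in\cR$ with
\[
\Gamma_s(x)\Omega=F(s)x\Omega .
\]
(These maps are analogues of those in \cite{HK}.) Each $\Gamma_s$ is contractive,
commutes with the adjoint, is weakly continuous on bounded sets, and maps every
invariant von Neumann subalgebra into itself.

Let $\fA$ be the real linear span of $\cG$. It is a unital algebra which is
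stable under transposition and commutes with $Q$.

\begin{lem}\label{lem:chaos}
Let $\cM\subseteq\cR$ be an invariant von Neumann subalgebra. Then
$\overline{\cM\Omega}=\bigoplus_nL_n$ with closed subspaces
$L_n\subseteq\Lambda^n$, and
\begin{itemize}
\item[\rm(i)] $L_n$ is stable under conjugation and under $a^{\otimes n}$ for all
$a\in\fA$;
\item[\rm(ii)] $\As(\xi\circ_{Q^{\otimes k}}\eta)\in L_{n+m-2k}$ for
$\xi\in L_n$, $\eta\in L_m$ and $0\leq k\leq\min(n,m)$;
\item[\rm(iii)] $\cM$ is determined among the invariant von Neumann subalgebras
by the spaces $L_n$.
\end{itemize}
\end{lem}
\begin{proof}
The space $\cL:=\overline{\cM\Omega}$ is stable under all $F(s)$,
$s\in S(\cG)$. Since $\cG$ is a Lyapunov group, $\lambda\1\in S(\cG)$ for
$0\leq\lambda\leq1$. The projection onto $\Lambda^n$ is a norm limit of real
polynomials in $F(\frac12\1)$, so $\cL=\bigoplus_nL_n$.

(i) The components of $x\Omega$ satisfy $(x^*\Omega)_n=((x\Omega)_n)^\dagger$ for
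polynomials $x$, hence for all $x\in\cR$ by Kaplansky's density theorem. So $L_n$
is stable under conjugation. For $\xi\in L_n$ and $g_1,\dots,g_r\in\cG$, the
polynomial map $t\mapsto(\sum_jt_jg_j)^{\otimes n}\xi$ has values in $L_n$ on the
simplex $t_j\geq0$, $\sum_jt_j\leq1$, hence on all of $\R^r$.

(ii) Let $x,y\in\cR$ with $x\Omega=\sum_n\xi_n$ and $y\Omega=\sum_m\eta_m$.
For $0\leq\lambda,\lambda'<1/\kappa$ we have
\[
\Gamma_{\lambda\1}(x)\Gamma_{\lambda'\1}(y)\Omega
=\sum_{n,m}\lambda^n\lambda'^m\,\xi_n\star\eta_m .
\]
Indeed, by \eqref{eq:bound} the series converges absolutely and is a bounded
bilinear function of $(x\Omega,y\Omega)$. So the formula follows from
\eqref{eq:wick} if $x$ is a polynomial, and both sides are weakly continuous in
$x$ on bounded sets. If $x,y\in\cM$, the left hand side lies in $\cL$, hence so
does each coefficient $\xi_n\star\eta_m$ of the power series. The components
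$\xi_n$, $\eta_m$ so obtained are dense in $L_n$, $L_m$. Thus
$L_n\star L_m\subseteq\cL$. The terms in \eqref{eq:wick} have different degrees,
so each of them lies in $\cL$.

(iii) Let $\cL_h$ be the closure of $\{x\Omega\mid x=x^*\in\cM\}$. This real
subspace is stable under $F(\frac12\1)$, hence under the projections onto the
$\Lambda^n$. Together with the formula for $(x^*\Omega)_n$ this gives
\[
\cL_h=\bigoplus_n\{\xi\in L_n\mid\xi^\dagger=\xi\}.
\]
So the $L_n$ determine the Tomita operator $\xi+i\eta\mapsto\xi-i\eta$
($\xi,\eta\in\cL_h$) of $(\cM\res\cL,\Omega)$, and thus its modular conjugation
$J$. Suppose that $\cM_1$ and $\cM_2$ have the same space $\cL$. The algebra
$\cM_3$ which they generate is invariant and maps $\cL$ into itself, so it also
has the space $\cL$, and hence the same $J$. On $\cL$, Tomita's theorem gives
$\cM_3=J\cM_3'J\subseteq J\cM_1'J=\cM_1$. Restriction to $\cL$ is injective as
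$\Omega$ is separating. So $\cM_3=\cM_1$, and likewise $\cM_3=\cM_2$.
\end{proof}

It remains to remove the antisymmetrization from (ii). Let $\fA_n$ be the set of
operators $a_1\otimes\cdots\otimes a_n$ with $a_j\in\fA$, and define
\[
I_n:=\overline{\operatorname{span}}\,(\fA_nL_n)\subseteq V^{\otimes n}.
\]

\begin{lem}\label{lem:unsym}
A tensor $\zeta\in V^{\otimes n}$ belongs to $I_n$ if and only if
$\As a\zeta\in L_n$ for all $a\in\fA_n$. In particular $L_n=\As I_n$. The spaces
$I_n$ satisfy the hypotheses of Proposition~\ref{pro:tannaka}.
\end{lem}
\begin{proof}
For $\xi\in L_n$ the real multilinear map
$(a_1,\dots,a_n)\mapsto\As(a_1\otimes\cdots\otimes a_n)\xi$ is symmetric, and on
the diagonal it has values in $L_n$. By polarization all its values lie in $L_n$.
This proves ``only if''.

For the converse, fix a net $u_i\in\cG$ converging weakly to $0$. We claim that
\begin{equation}\label{eq:sep}
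\sup_{g_1,\dots,g_n\in\cG}\|\As(g_1\otimes\cdots\otimes g_n)\zeta\|
\geq\frac{\|\zeta\|}{\sqrt{n!}}\quad\text{for all}\quad\zeta\in V^{\otimes n}.
\end{equation}
By continuity we may take $\zeta\in F_\C^{\otimes n}$ with $\dim F<\infty$.
Choosing the $g_j$ successively from the net $u_i$, we can make the spaces $g_jF$
as close to pairwise orthogonal as we wish. Then the $n!$ permutations of
$(g_1\otimes\cdots\otimes g_n)\zeta$ are almost orthogonal, which gives
\eqref{eq:sep}.

Now let $\As a\zeta\in L_n$ for all $a\in\fA_n$. Subtracting from $\zeta$ its
component in $I_n$, we may assume $\zeta\perp I_n$. As $\fA_n$ is stable under
adjoints, $a\zeta\perp I_n\supseteq L_n$, so $\As a\zeta\perp L_n$. Thus
$\As a\zeta=0$ for all $a$, and $\zeta=0$ by \eqref{eq:sep}.

Clearly $I_0=\C$, and $I_n$ is stable under conjugation and permutations. To
treat contractions, let $\xi\in L_n$, $\eta\in L_m$, $r:=n+m-2k$, and put
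\[
\Phi(a,b,c):=\As\big(a^{\otimes(n-k)}\otimes b^{\otimes(m-k)}\big)
\big(\xi\circ_{(cQ)^{\otimes k}}\eta\big)\quad\text{for}\quad a,b,c\in\fA .
\]
Lemma~\ref{lem:chaos}(ii), applied to $a^{\otimes n}\xi$ and $b^{\otimes m}\eta$,
says that $\Phi(a,b,a^tb)\in L_r$. The third variable can be made independent of
the other two. Given $a,b,c$, put
\[
a_i:=a+u_i,\qquad b_i:=b+u_i(c-a^tb).
\]
These are bounded nets in $\fA$. As $u_i^tu_i=\1$, we have the weak limits
$a_i\to a$, $b_i\to b$ and $a_i^tb_i\to c$. In $\Phi(a_i,b_i,a_i^tb_i)$ the
contraction converges in norm and the operator applied to it converges weakly.
Hence $\Phi(a,b,c)\in L_r$ for all $a,b,c\in\fA$.

We polarize in $a$, $b$ and $c$ separately. The corresponding multilinear
expression is symmetric in each of the three groups of variables, because $\xi$
and $\eta$ are antisymmetric. So
$\As d(\xi\circ_{eQ^{\otimes k}}\eta)\in L_r$ for all $d\in\fA_r$ and
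$e\in\fA_k$, and by the first part $\xi\circ_{eQ^{\otimes k}}\eta\in I_r$.
Finally, for $d\in\fA_{n-k}$, $d'\in\fA_{m-k}$ and $e,e'\in\fA_k$,
\[
\big((d\otimes e)\xi\big)\circ_{Q^{\otimes k}}\big((e'\otimes d')\eta\big)
=(d\otimes d')\big(\xi\circ_{e^te'Q^{\otimes k}}\eta\big)\in I_r .
\]
By bilinearity and continuity, $I_n\circ_{Q^{\otimes k}}I_m\subseteq I_r$.
\end{proof}

We can now assemble the proof of the classification.

\begin{teo}\label{thm:main}
Let $\cG\subseteq\OO(H)$ be a Lyapunov group and let $\omega$ be an invariant
quasi--free state with invertible covariance, for instance the trace. Then
$(K,C)\mapsto\cM(K,C)$ is a bijection from the admissible pairs onto the
$\cG$-invariant von Neumann subalgebras of $\pi(\Cl(H))''$.
\end{teo}
\begin{proof}
Let $(K,C)$ be admissible. Clearly $\cM(K,C)$ is invariant. Since $C$ preserves
$\omega\res\Cl(K)$, we have $\alpha_c(w(\xi))=w(c^{\otimes n}\xi)$ for $c\in C$
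and algebraic $\xi\in\As K_\C^{\otimes n}$. By the Peter--Weyl theorem and
averaging over $C$,
\begin{equation}\label{eq:span}
\Cl(K)^C=\overline{\operatorname{span}}\,
\big\{w(\xi)\mid\xi\in(\As F_\C^{\otimes n})^C\big\},
\end{equation}
where $n\geq0$ and $F$ runs through the finite dimensional $C$-invariant
subspaces of $K$. So the spaces attached to $\cM(K,C)$ are
$L_n=(\As K_\C^{\otimes n})^C$. As $\fA$ preserves $K$ and commutes with $C$, the
definition of $I_n$ gives $I_n\subseteq(K_\C^{\otimes n})^C$, and the criterion in
Lemma~\ref{lem:unsym} gives the opposite inclusion. The uniqueness in
Proposition~\ref{pro:tannaka} now shows that our map is injective.

Let $\cM$ be any invariant von Neumann subalgebra. By Lemma~\ref{lem:unsym} and
Proposition~\ref{pro:tannaka}, $I_n=(K_\C^{\otimes n})^C$, where $K$ is
$\cG$-invariant and $C$ commutes with $\cG\res K$ and with the compression of
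$Q$. So $(K,C)$ is admissible. Moreover
$L_n=\As I_n=(\As K_\C^{\otimes n})^C$, and $\cM=\cM(K,C)$ by
Lemma~\ref{lem:chaos}(iii).
\end{proof}

To return to the $C^*$-algebra we use the trace norm $\|x\|_2:=\tau(x^*x)^{1/2}$.
For $\omega=\tau$ the last condition for admissibility is automatic.

\begin{cor}\label{cor:Cstar}
Let $\cG\subseteq\OO(H)$ be a Lyapunov group and $\cB\subseteq\Cl(H)$ an invariant
$C^*$-subalgebra. The $\|\cdot\|_2$-closure of $\cB$ in $\Cl(H)$ is $\Cl(K)^C$ for
a unique pair admissible for $(\cG,\tau)$. The following are equivalent:
\begin{itemize}
\item[\rm(a)] $\cB=\Cl(K)^C$;
\item[\rm(b)] $\cB$ is the range of a trace preserving conditional expectation;
\item[\rm(c)] $\cB$ is $\|\cdot\|_2$-closed in $\Cl(H)$.
\end{itemize}
These conditions hold for the fixed point algebra of any group of automorphisms
of $\Cl(H)$ which is normalized by $\alpha(\cG)$.
\end{cor}
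\begin{proof}
The expectation $E_\tau$ onto $\Cl(K)$, followed by averaging over $C$, is a trace
preserving conditional expectation onto $\Cl(K)^C$. Any trace preserving
conditional expectation is $\|\cdot\|_2$-contractive, so its range is
$\|\cdot\|_2$-closed. This gives (a)$\Rightarrow$(b)$\Rightarrow$(c).
By Theorem~\ref{thm:main}, $\pi_\tau(\cB)''=\cM(K,C)$ for some admissible pair.
So $\cB$ and $\Cl(K)^C$ have the same $\|\cdot\|_2$-closure, namely $\Cl(K)^C$,
and the pair is unique by the same theorem. This also gives
(c)$\Rightarrow$(a). Automorphisms preserve the unique trace, so fixed point
algebras satisfy (c).
\end{proof}

\begin{rem}\label{rem:sharp}
(a) It is not true that every invariant $C^*$-subalgebra has the form
$\Cl(K)^C$. This fails for \emph{every} Lyapunov group $\cG\subseteq\U(\cH)$,
$\cH\neq0$. Let $\cB$ consist of the elements of $\Car(\cH)$ which commute, in the
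Fock representation, with the projection onto the vacuum. This is a proper
$\U(\cH)$-invariant subalgebra. For an orthonormal sequence $(f_j)$, the
projections $e_m:=\prod_{j\leq m}a(f_j)a(f_j)^*$ fix the vacuum and have trace
$2^{-m}$. So for any $x$ the elements $(\1-e_m)x(\1-e_m)$ belong to $\cB$ and
converge to $x$ in $\|\cdot\|_2$. Hence $\cB$ violates (c).

(b) Convexity of $S(\cG)$ cannot be omitted. Let $\cG$ be generated by the shift
on $\cH=\ell^2(\Z)$, so that $0\in S(\cG)$. In the trace, the
$n_j:=a(\delta_j)^*a(\delta_j)$ are independent fair $\{0,1\}$-valued random
variables. Let $\cM$ be the invariant algebra generated by the products
$n_jn_{j+1}$. The component of $n_0n_1\Omega$ in $\Lambda^2$ is
$\frac12(n_0+n_1-\1)\Omega$. It is not in $\overline{\cM\Omega}$, because flipping
$n_0$ on the event $n_{-1}=n_1=0$ preserves the measure and all the products. But
$\overline{\cM(K,C)\Omega}$ always contains the components of its elements.
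\end{rem}

\begin{rem}\label{rem:earlier}
The form of the answer has two precedents. For a Gaussian automorphism whose
ergodic self--joinings are all Gaussian, every factor is a compact factor of a
Gaussian factor \cite{LPT}. For graded--local nets on Minkowski space with trivial
superselection structure, and under standard assumptions, the Haag--dual
Poincar\'e covariant subsystems are fixed points of a compact group on a tensor
factor \cite{CC}. These results rest on joinings and on superselection theory,
respectively, and neither applies to the actions considered here.
In the Galois correspondence of \cite{ILP} a compact group is given in advance and
the subalgebra must contain its fixed points. In Theorem~\ref{thm:main} nothing is
assumed about the subalgebra except invariance, not even the existence of a
conditional expectation. For the analogous problem in group algebras and crossed
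products see \cite{ADJS} and its references.
\end{rem}

\section{Localization for an Arbitrary Structure Group}

We use the geometric setting of \cite{GN}. Let $M$ be a $\sigma$-compact smooth
manifold of positive dimension with a locally Lebesgue measure, let
$G\subseteq\U_d$ be a closed subgroup, let $P\to M$ be a principal $G$-bundle, and
put $E:=P\times_G\C^d$. The gauge group $\Gau E$ consists of the smooth sections of
the bundle of groups $P\times_GG$, and it acts unitarily on $L^2(E)$.

Let $N\subseteq G$ be a closed connected normal subgroup with Lie algebra
$\mathfrak n$. The main cases are $N=G_0$ and, for $G=\U_d$, the phases $N=\T\1$.
The $N$-fixed vectors form a subbundle $E^N:=P\times_G(\C^d)^N$.
Let $\Gau_NE\subseteq\Gau E$ be generated by the exponentials of the compactly
supported smooth sections of $P\times_G\mathfrak n$. For a Borel set $W$, let
$\cG_N(W)$ be the group of measurable sections of $P\times_GN$ which equal $\1$
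outside $W$. A Borel section of $P$ identifies $L^2(E)$ with $L^2(M,\C^d)$, and
$\cG_N(W)$ with the group of measurable maps $W\to N$.

\begin{lem}\label{lem:gauge}
The group $\Gau_NE$ is strongly dense in $\cG_N(M)$. The set $S(\cG_N(W))$ is
convex, and the subspace $H_0$ for $\cG_N(W)$ is
$L^2(E\res W^c)\oplus L^2(E^N\res W)$. If $E^N=0$, then $\cG_N(M)$ is a Lyapunov
group whose weak closure contains all the characteristic functions $\chi_W$.
\end{lem}
\begin{proof}
As $N$ is compact and connected, $\exp:\mathfrak n\to N$ has a bounded Borel right
inverse. So each element of $\cG_N(M)$ is $\exp X$ for a measurable section $X$ of
$P\times_G\mathfrak n$. Choose compactly supported smooth sections $X_k\to X$
almost everywhere. Then $\exp X_k\to\exp X$ strongly by dominated convergence.

Let $g,h\in\cG_N(W)$ and let $p_i\in L^\infty(M)$ be projections converging weakly
to $t\1$. Then $p_ig+(\1-p_i)h\in\cG_N(W)$ converges weakly to $tg+(1-t)h$, so the
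weak closure is convex. It therefore contains the Haar average of the constant
maps $W\to N$, which is the projection onto the stated subspace. This subspace is
fixed pointwise, so it is contained in $H_0$, and it contains $H_0$ by
Lemma~\ref{lem:JdLG}. If $E^N=0$ the projection is $\chi_{W^c}$, which gives the
last assertion.
\end{proof}

Let $\nu_W:\Car(L^2(E))\to\cA(W)$ be the restriction map, i.e.\ the expectation
$E_\varphi$ for the Fock state of $\cA(W^c)$.

\begin{teo}\label{thm:local}
\begin{itemize}
\item[\rm(i)] For every Borel set $W\subseteq M$, the fixed point algebra of
$\cG_N(W^c)$ is $\Car\big(L^2(E\res W)\oplus L^2(E^N\res W^c)\big)$. If $E^N=0$
it is $\cA(W)$, and
\[
\|x-\nu_W(x)\|\leq\sup_{g\in\cG_N(W^c)}\|\alpha_g(x)-x\|
\quad\text{for all}\quad x\in\Car(L^2(E)).
\]
The constant $1$ is optimal unless $W^c$ is a null set.
\item[\rm(ii)] We have $\Car(L^2(E))^{\Gau E}=\Car(L^2(E^{G_0}))^{\Gau E}$. This
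algebra is $\C\1$ if and only if $G_0$ fixes no nonzero vector of $\C^d$.
\end{itemize}
\end{teo}
\begin{proof}
Part (i) follows from Theorem~\ref{thm:fix}, Remark~\ref{rem:const} and
Lemma~\ref{lem:gauge}. By density, an element fixed by $\Gau E$ is fixed by
$\cG_{G_0}(M)$, so (i) gives the equality in (ii) and the sufficiency of the
condition. Suppose that $(\C^d)^{G_0}\neq0$, and trivialize $P$ smoothly over a
connected open set $U\neq\emptyset$. There a gauge transformation takes its
values in a single coset of $G_0$, so it acts on $(\C^d)^{G_0}$ by a constant
matrix. Thus for $0\neq\psi\in C_c^\infty(U)$ the space
$\psi\cdot(\C^d)^{G_0}$ is finite dimensional and invariant, and
Theorem~\ref{thm:fix} yields a nonscalar fixed point.
\end{proof}

For $N=\T\1$ the first assertion of (i) is \cite[Thm.~3.1]{GN}. Part (ii) replaces
the two sufficient conditions of \cite[Thm.~4.1]{GN} by a necessary and sufficient
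one. It covers, for example, any nontrivial irreducible representation of a
compact connected group.

\section{Subalgebras Stable Under Local Gauge Transformations}

From now on $E^N=0$, $\cG:=\cG_N(M)$, and $H$ is $L^2(E)$ regarded as a real
Hilbert space. By Lemma~\ref{lem:gauge} and continuity of the action, invariance
of a state or of a closed subalgebra under $\cG$ is the same as invariance under
the smooth group $\Gau_NE$. Theorem~\ref{thm:main} and Corollary~\ref{cor:Cstar}
apply to $\cG$. Using the local structure, we can now decide for every invariant
factor state whether the classification holds.

The first step combines the asymptotic abelianness argument of de Finetti type
theorems (cf.~\cite{CF}) with the fermionic central limit argument
(cf.~\cite{Hu}).

\begin{pro}\label{pro:qf}
Every $\cG$-invariant factor state $\omega$ of $\Car(L^2(E))$ is quasi--free.
\end{pro}
\begin{proof}
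Let $W$ be a Borel set, $x\in\cA(W^c)$ and $y\in\cA(W)$. Choose
$u_i\in\cG_N(W)$ converging weakly to $\chi_{W^c}$ and put
$y_i:=\alpha_{u_i}(y)$. Then $\omega(xy)=\omega(xy_i)$. By the CARs and
approximation with polynomials, the graded commutator of $y_i$ with any fixed
element tends to $0$ in norm.

If $y$ is even, the weak cluster points of $\pi(y_i)$ are central, hence equal to
$\omega(y)\1$, and so $\omega(xy)=\omega(x)\omega(y)$. If $y$ is odd and
selfadjoint, choose successively $r$ of the $y_i$ whose pairwise anticommutators
have norm at most $\varepsilon$. Their mean $z$ satisfies
$\|z\|^2\leq\|y\|^2/r+\varepsilon$ and $\omega(xy)=\omega(xz)$, so $\omega(xy)=0$.
It follows that $\omega$ is even, and that it factorizes over the algebras of
disjoint Borel sets.

Let $f_1,\dots,f_m\in H$ have norm at most $1$, and let $0<\delta<1$. Choose a
finite Borel partition of $M$, with characteristic functions $\chi_j$, such that
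$\|\chi_jf_l\|\leq\delta$ for all $j,l$. For $B\subseteq\{1,\dots,m\}$ put
$\omega_B(j):=\omega\big(\prod_{l\in B}\gamma(\chi_jf_l)\big)$, with the product in
increasing order. Fields in different cells anticommute, so
\[
\omega\big(\gamma(f_1)\cdots\gamma(f_m)\big)
=\sum_\Pi\operatorname{sgn}(\Pi)\sum_{(j_B)\ \text{distinct}}\
\prod_{B\in\Pi}\omega_B(j_B).
\]
Here $\Pi$ runs through the partitions of $\{1,\dots,m\}$ into blocks of even
size, and $\operatorname{sgn}(\Pi)$ is the sign of the permutation which collects
the blocks. For these blocks $|\omega_B(j)|\leq\delta^2$, and
$\sum_j|\omega_B(j)|\leq\delta^{|B|-2}$ by the Cauchy--Schwarz inequality. Up to
an error $O(\delta^2)$, with a constant depending only on $m$, we may therefore
keep only the pairings and drop the condition that the $j_B$ be distinct. Since
$\sum_j\omega_{\{k,l\}}(j)=\omega(\gamma(f_k)\gamma(f_l))$ for $k<l$, we obtain
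Wick's rule as $\delta\to0$.
\end{proof}

\begin{teo}\label{thm:gauge}
Let $E^N=0$ and let $\omega$ be a $\Gau_NE$-invariant factor state of
$\Car(L^2(E))$. The following are equivalent:
\begin{itemize}
\item[\rm(a)] $\Omega$ is separating for $\cR=\pi(\Car(L^2(E)))''$.
\item[\rm(b)] The covariance $Q$ of $\omega$ is injective.
\item[\rm(c)] The map $(K,C)\mapsto\cM(K,C)$ is a bijection from the admissible
pairs onto the $\Gau_NE$-invariant von Neumann subalgebras of $\cR$.
\end{itemize}
\end{teo}
\begin{proof}
Note that $\pi$ is faithful since the CAR algebra is simple.

(c)$\Rightarrow$(a): If $\Omega$ is not separating, the support projection
$e\in\cR$ of its vector state is different from $0$ and $\1$, and is fixed by
$\cG$. If the invariant algebra $\C e+\C(\1-e)$ were $\cM(K,C)$, then $\Cl(K)^C$
would be fixed pointwise by $\cG$. By Theorem~\ref{thm:local} it would be $\C\1$,
a contradiction.

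(a)$\Rightarrow$(b): This follows from $\|\pi(\gamma(f))\Omega\|^2=\la f,Qf\ra$.

(b)$\Rightarrow$(c): By Proposition~\ref{pro:qf}, $\omega$ is quasi--free. Its
covariance commutes with $S(\cG)$, hence with all $\chi_W$, so it is given by a
measurable field of positive $2d\times2d$ matrices. These are invertible almost
everywhere by (b). Let $z_j\in S(\cG)$ be the characteristic function of the set
where they are $\geq1/j$. The $z_j$ increase to $\1$ and commute with $\cG$, and
$Q$ is invertible on $z_jV$.

The Fock space model of $\pi$ remains valid if each $\Lambda^n$ is completed in
the norm $\|\cdot\|_\cF$. For $f\in z_jV$ the functional
$h\mapsto(h,Qf)=(z_jh,Qf)$ is continuous in this norm, so $\rho(f)$ is bounded.
These operators generate a dense subspace from $\Omega$, so $\Omega$ is
separating. The construction of $w$ and of the maps $\Gamma_s$, and the formula
\eqref{eq:span}, therefore apply without change.

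Put $\cR_j:=\pi(\Cl(z_jH))''$. Restriction to $\overline{\cR_j\Omega}$ identifies
it with the von Neumann algebra of the state $\omega\res\Cl(z_jH)$. Since
$\cG\res z_jH$ is a Lyapunov group, Theorem~\ref{thm:main} applies to $\cR_j$.
Checking on polynomials, we see that $\Gamma_{z_j}$ maps $\cR$ into $\cR_j$ and is
the identity there. Moreover $\Gamma_{z_j}(x)\to x$ weakly. So an invariant von
Neumann subalgebra $\cM$ is generated by the invariant algebras
\[
\cM_j:=\Gamma_{z_j}(\cM)=\cM\cap\cR_j .
\]
If $(K,C)$ is admissible, then $z_j$ preserves $K$ and commutes with $C$, because
$z_j\in S(\cG)$. From \eqref{eq:span} and Kaplansky's theorem we get
\begin{equation}\label{eq:cut}
\Gamma_{z_j}\big(\cM(K,C)\big)=\cM(z_jK,\,C\res z_jK).
\end{equation}
By Theorem~\ref{thm:main}, $\cM(K,C)$ thus determines all the pairs
$(z_jK,C\res z_jK)$. These determine $K$, and by compactness also $C$. This proves
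injectivity.

Given an invariant $\cM$, Theorem~\ref{thm:main} yields admissible pairs with
$K_j\subseteq z_jH$ and $\cM_j=\cM(K_j,C_j)$. Since
$\Gamma_{z_j}(\cM_{j+1})=\cM_j$, formula \eqref{eq:cut} and uniqueness give
$K_j=z_jK_{j+1}$ and $C_j=C_{j+1}\res K_j$. Let $K$ be the closure of
$\bigcup_jK_j$, and let $C\subseteq\OO(K)$ be the projective limit of the $C_j$.
Then $(K,C)$ is admissible, and $\Gamma_{z_j}(\cM(K,C))=\cM_j$ for all $j$ by
\eqref{eq:cut}. Hence $\cM=\cM(K,C)$.
\end{proof}

The finite rank of $E$ was used to find the projections $z_j$. For an abstract
Lyapunov group we have proved the classification only for invertible $Q$.

Finally we make the answer explicit for the most common gauge groups. Let
$(W_j)_{j\in J}$ be an at most countable family of disjoint Borel sets of positive
measure. Consider monomials in the $a(f)$ and $a(f)^*$ in which each $f$ is
carried by one of the $W_j$. The \emph{charge} of such a monomial is the element of
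$\bigoplus_J\Z$ whose $j$-th entry is the number of creators minus the number of
annihilators carried by $W_j$. For a subgroup $\Sigma\subseteq\bigoplus_J\Z$, let
$\cA((W_j),\Sigma)$ be the closed span of the monomials with charge in $\Sigma$,
including the empty monomial $\1$.

\begin{cor}\label{cor:explicit}
Suppose that the only real linear maps of $\C^d$ commuting with $N$ are the
complex scalars, as is the case for $N=\U_d$, and for $N=\SU_d$ with $d\geq3$.
Then the $\Gau_NE$-invariant $\|\cdot\|_2$-closed $C^*$-subalgebras of
$\Car(L^2(E))$ are exactly the algebras $\cA((W_j),\Sigma)$. For every invariant
factor state with separating cyclic vector, the invariant von Neumann subalgebras
of $\cR$ are exactly their weak closures.
\end{cor}
\begin{proof}
A bounded real linear operator commuting with $\cG$ commutes with all $\chi_W$ and
with the constant maps $M\to N$. So it is a field of real linear maps commuting
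with $N$, i.e.\ an element of $L^\infty(M,\C)$. For an admissible pair we conclude
that $K=L^2(E\res W)$ for a Borel set $W$, and that $C\subseteq\U(L^\infty(W))$.
The projections onto the isotypic components of the compact abelian group $C$ lie
in $L^\infty(W)$, so they define a countable partition $(W_j)_{j\in J}$ of $W$.
Then $C$ is a closed subgroup of $\T^J$, acting by a constant phase on each $W_j$.
Averaging monomials over $C$ gives $\Cl(K)^C=\cA((W_j),\Sigma)$, where $\Sigma$ is
the annihilator of $C$.

Conversely, by Pontryagin duality every $\Sigma$ is the annihilator of a closed
subgroup $C\subseteq\T^J$. This group preserves every invariant quasi--free state,
because $i(Q-\1)$ is a real operator commuting with $\cG$, and so belongs to the
commutative algebra $L^\infty(M,\C)$. Now apply Corollary~\ref{cor:Cstar} and
Theorem~\ref{thm:gauge}.
\end{proof}

The local algebra $\cA(W)$ is the case of a single region with $\Sigma=\Z$. Thus
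for these gauge groups the classical statement with which we began has an exact
quantum counterpart: the local gauge group detects the regions of $M$, selection
rules for their charges, and nothing else.

\end{document}
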